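\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\bn}{{\bf n}}

\begin{document}
\title{\Large\bf A strangeness filter in QCD that survives $\eta$--$\eta'$ mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strangeness filter for $J^{PC}=\{1,3,\ldots\}^{-+}\to\eta\eta'$ is derived in field theory, for the physical $\eta$ and $\eta'$ and any number of initial quarks. An identity that is exact for three colours expresses the amplitude of every blocked component through OZI forbidden functions, with no meson mass difference in a denominator. Assuming large--$N_c$ counting for amputated Green's functions, this amplitude is $O(1/N_c)$ uniformly in the quark masses, and hence at any mixing angle. The order is optimal. More generally, if the permutation symmetry of a state of neutral mesons of any spin has $h$ rows, its production from $r<h$ flavours is suppressed by $N_c^{-(h-r)}$. A second order rule relates the hybrid decays $\pi_1\to\eta\pi,\ \eta'\pi$ and $\eta_1\to\eta\eta'$ to all orders in the strange quark mass.
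\end{abstract}

\bigskip
PACS number(s): 11.15.Pg \ 12.38.Aw \ 12.39.Mk \ 13.25.Jx
\vspace{1cm}

Since the early bag model studies \cite{bag} it has been clear that the mass of a multiquark state is a poor guide to its strangeness content. Decays can do better. Symmetrization arguments \cite{lipkin,sel} remove certain quark line topologies from the decay of a $J^{PC}$ exotic state to two $J=0$ mesons. Page \cite{filter} turned them into a filter: of the four--quark components of an isoscalar $\{1,3,\ldots\}^{-+}$ state, only those with one $s\bar s$ pair can reach $\eta\eta'$ without violating the Okubo--Zweig--Iizuka (OZI) rule. His analysis is not field theoretic, gives both mesons the same wave function, and has no error estimate. Field theoretic rules are known for hybrid currents \cite{iddir,field,large}. The strongest of these \cite{large} suppresses the coupling of a hybrid to two neutral $J=0$ mesons by an extra factor $1/N_c$. The multiplets allowed by exact $SU(3)$ are discussed in ref.~\cite{ckk}.

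A difficulty remains. If $N_c\to\infty$ at fixed quark masses, the $\eta$ and $\eta'$ become pure non--strange and pure strange, and the filter says no more than the OZI rule. In nature their mixing angle is $\phi\approx39^\circ$ \cite{fks}, because an OZI violating term of order $1/N_c$ is divided by a mass splitting that is just as small. A useful filter needs an error term without this denominator.

In this Letter such a filter is obtained. We drop the restrictions to four quarks, to identical wave functions, to $J=0$ mesons and to two--body final states. One of our results is exact at $N_c=3$. The others use a large--$N_c$ hypothesis, stated as (U1) and (U2) below.

We first describe the mesons. Let $P_a$ be Hermitian, gauge invariant quark bilinears of a fixed spin, diagonal in flavour, which differ only in their flavour $a=1,\ldots,n$. They interpolate a multiplet of $n$ mesons $i=1,\ldots,n$ with squared masses $x_i$. The main example is $a=u,d,s$ and $i=\pi^0,\eta,\eta'$. With isospin symmetry the isoscalars can be treated alone, with $a=q,s$ and $P_q=(P_u+P_d)/\sqrt2$.

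The connected two--point function, projected on the given spin, is a symmetric matrix $\Delta(x)$, with $x=p^2$. We write
\begin{equation}
\Delta_{ab}(x)=\sum_i\frac{z_i^az_i^b}{x-x_i}+\mbox{terms regular at the $x_i$},\qquad K\equiv\Delta^{-1}.
\end{equation}
The $n\times n$ matrix $Z_{ai}=z_i^a$ contains the mixing. Unstable mesons have complex $x_i$, and we never need $x_i$ or $Z$ to be real.

The initial state is created by a gauge invariant current $A$ with any number of quark pairs and gluon fields. All currents are regulated, so that their flavour content is unambiguous. A flavour is {\it absent} if $A$ contains no field of that flavour, and $q$ is absent if both $u$ and $d$ are.

Consider $A\to k$ mesons at rest, with fixed total energy. Write the momenta as $\rho\,\bn_l$, with $\sum\bn_l=0$ and $\sum\bn_l^2=1$, so that energy conservation fixes $\rho$. Let $\tau$ be the list of the $\bn_l$ and the spin projections. Multiplying each meson leg of $\langle P_{a_1}\cdots P_{a_k}A\rangle$ by $K$ gives the amputated vertex $\Gamma_{a_1\ldots a_k}$, a function of $\tau$ and of the $k$ squared four--momenta. We take $K$ and $\Gamma$ to be differentiable at the poles. The physical amplitude is given by the reduction formula
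\begin{equation}\label{lsz}
M_{i_1\ldots i_k}(\tau)=\sum_{a_1\ldots a_k}z_{i_1}^{a_1}\cdots z_{i_k}^{a_k}\,
\Gamma_{a_1\ldots a_k}(x_{i_1},\ldots,x_{i_k};\tau).
\end{equation}
By Bose symmetry, $\Gamma$ is unchanged when all labels of two legs are exchanged. For $k=2$ we project on orbital angular momentum $L$ and total spin $S$, and divide out $\rho^L$. Then
\begin{equation}\label{bose}
\Gamma_{ab}(x,y)=(-1)^{L+S}\,\Gamma_{ba}(y,x).
\end{equation}
A wave is called {\it odd} if $L+S$ is odd. For $J=0$ mesons the odd waves have $J^{PC}=1^{-+},3^{-+},\ldots$.

A resonance is analysed through its currents. Suppose that resonances $X_\alpha$ are interpolated by equally many currents $A_\beta$ of definite flavour content, with $\Lambda_{\beta\alpha}=\langle X_\alpha|A_\beta|0\rangle$ invertible. The residues of the amplitude of $A_\beta$ at these resonances add up to $\sum_\alpha\Lambda_{\beta\alpha}M(X_\alpha)$. Inverting $\Lambda$ writes $M(X_\alpha)$ as a sum of one term for each current, and these terms are what we call its {\it components}. Summing residues is linear and respects Bose symmetry. What follows therefore applies to each component, if $\Gamma$ is read as the sum of residues both in the hypotheses and in the conclusions.

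The derivation comes next. A reader who wants only the selection rules will find them after Table 1.

\medskip
{\it An exact identity:}

Denote the divided difference by $\psi[x,y]=(\psi(y)-\psi(x))/(y-x)$, with $\psi[x,x]=\psi'(x)$. Expanding $K\Delta=1$ about a pole gives
\begin{equation}\label{null}
K(x_i)\,z_i=0,\qquad z_i^TK[x_i,x_j]\,z_j=\delta_{ij}.
\end{equation}
The first relation is the pole term. For $x_i\ne x_j$ the second follows from the first and the symmetry of $K$. For $x_i=x_j$ it follows on multiplying the constant term by $z_j^T$, since the vectors $z$ at a common pole are independent.

Take component $a$ of $K(x_j)z_j=0$ times $z_i^a$, and subtract the same equation with $i\leftrightarrow j$:
\begin{equation}\label{comm}
\big(K_{aa}(x_j)-K_{aa}(x_i)\big)z_i^az_j^a=
\sum_{b\ne a}\big(K_{ab}(x_i)z_i^bz_j^a-K_{ab}(x_j)z_i^az_j^b\big).
\end{equation}
In an odd wave Eq.~\ref{bose} gives $\Gamma_{aa}(x,x)=0$. Hence
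\begin{equation}
R_a(x,y)\equiv\frac{\Gamma_{aa}(x,y)}{K_{aa}(y)-K_{aa}(x)}
\end{equation}
is a ratio of two divided differences, from which $y-x$ cancels. It is finite at $(x_i,x_j)$, however close the masses are, provided that the slope $K_{aa}[x_i,x_j]$ is not zero.

The term $z_i^az_j^a\Gamma_{aa}$ of Eq.~\ref{lsz} is $R_a$ times the left side of Eq.~\ref{comm}. Substituting the right side, and renaming $a\leftrightarrow b$ in its first term, gives
\begin{equation}\label{exact}
\begin{split}
M_{ij}&=\sum_{a\ne b}z_i^az_j^b\,\hat\Gamma_{ab}(x_i,x_j),\\
\hat\Gamma_{ab}(x,y)&=\Gamma_{ab}(x,y)-R_a(x,y)K_{ab}(y)+R_b(x,y)K_{ab}(x).
\end{split}
\end{equation}
Call a function {\it OZI forbidden} if it vanishes when two kinds of Wick contraction are discarded. These are the contractions of $\Delta$ with its two currents on different quark loops, and those of $\langle P\cdots PA\rangle$ with a meson current on a loop that misses $A$. Discarding the first kind makes $K$ diagonal. Discarding both also removes every $\Gamma_{ab}$ with an absent flavour. So each term of $\hat\Gamma_{ab}$ is OZI forbidden unless $A$ contains both $a$ and $b$.

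\medskip
{\it Counting powers of $N_c$:}

Set $\eps=1/N_c$. The current $A$ is a sum of products of colour singlet bilinears and gluon traces. Expand its Green's function in products of $c$ connected correlators, each containing part of $A$. A connected correlator with $\ell$ loops through the currents is $O(N_c^{2-\ell})$, if a normalized gluon trace is counted as a loop \cite{thooft}. Each correlator has at least one loop through $A$, and each absent flavour on the meson legs needs a further loop. The product is therefore $O(N_c^{c-\nu})$, where
\begin{equation}
\nu(a_1,\ldots,a_k)=\mbox{number of distinct absent flavours among the $a_l$}.
\end{equation}
We scale each $P_a$ by $N_c^{-1/2}$ and measure $\Gamma$ and $M$ in units of $N_c^{c-k/2}$, the order of an OZI allowed amplitude. By linearity each $c$ can be treated separately. For four quarks $c=2$ is the factorized ``fall apart'' term, while resonances occur in $c=1$.

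Away from the meson poles, an off--diagonal element of $K$ costs a factor $\eps$ and changes the flavour of one leg. Thus $\Gamma=O(\eps^\nu)$ there. Our hypothesis is that the amputated functions, which have no such poles, keep this counting across the multiplet.

To state it, let $W$ be a set containing the $x_i$. Let $\|\psi\|$ be the largest modulus on $W$ of $\psi$ and its divided differences, at most one being taken in each variable. All constants, including those in $O(\cdot)$, are independent of $N_c$ and of the quark masses. For the light pseudoscalars the masses range from the chiral limit to their physical values.

\begin{itemize}
\item[(U1)] $K_{ab}=\kappa_a\delta_{ab}+V_{ab}$ with $\|V_{ab}\|=O(\eps)$, and the $z_i^a$ are bounded. The $N_c=\infty$ function $\kappa_a$ has a zero $D_a\in W$, the squared mass before mixing. We normalize $P_a$ so that $\kappa_a'(D_a)=1$. On $W$,
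\[
|\kappa_a[x,y]|\ge C_1>0,\qquad |\kappa_a[x,y]-1|\le C_2\big(|x-D_a|+|y-D_a|\big).
\]
\item[(U2)] $\|\Gamma_{a_1\ldots a_k}\|=O(\eps^{\nu(a_1,\ldots,a_k)})$ at the energy and $\tau$ considered.
\end{itemize}

The inequalities in (U1) say that $\kappa_a$ is smooth and that $W$ stops short of the radial excitations. (U2) excludes kinematics where a narrow resonance in the total energy or a sub--energy is met. Nothing is assumed about the differences $D_a-D_b$. They may be $O(\eps)$ or zero, and then the mixing angles can be of order one. This is the setting of the Witten--Veneziano formula \cite{wv} and of large--$N_c$ chiral perturbation theory \cite{kl}.

The first of Eqs.~\ref{null} reads $(x_i-D_a)\,\kappa_a[x_i,D_a]\,z_i^a=-\sum_bV_{ab}(x_i)z_i^b$. By (U1),
\begin{equation}\label{near}
(x_i-D_a)\,z_i^a=O(\eps).
\end{equation}
A meson can thus contain much of flavour $a$ only if it lies close to $D_a$. The second of Eqs.~\ref{null}, together with (U1) and Eq.~\ref{near}, gives
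\begin{equation}
\delta_{ij}=\sum_a\kappa_a[x_i,x_j]z_i^az_j^a+O(\eps)=\sum_az_i^az_j^a+O(\eps).
\end{equation}
Since $Z$ is square and bounded, for small $\eps$ it is invertible, with
\begin{equation}\label{orth}
Z^{-1}=Z^T+O(\eps),\qquad ZZ^T=1+O(\eps).
\end{equation}
For any function $\psi$ on $W$ define $T_{ab}\psi=\sum_iz_i^az_i^b\,\psi(x_i)$. Eqs.~\ref{near} and \ref{orth} give
\begin{equation}\label{key}
\begin{split}
T_{ab}\psi&=(ZZ^T)_{ab}\,\psi(D_a)+\sum_i(x_i-D_a)z_i^az_i^b\,\psi[x_i,D_a]\\
&=\delta_{ab}\,\psi(D_a)+O(\eps)\|\psi\|.
\end{split}
\end{equation}
The individual terms of $T_{ab}$ can be of order one for $a\neq b$, but their sum over the multiplet is small. The same absence of small denominators is familiar in the perturbation theory of matrix functions \cite{bhatia}.

Now combine the physical amplitudes into
\begin{equation}\label{F}
F_{a_1\ldots a_k}\equiv\sum_{i_1\ldots i_k}z_{i_1}^{a_1}\cdots z_{i_k}^{a_k}M_{i_1\ldots i_k}
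=\sum_{b_1\ldots b_k}T_{a_1b_1}\cdots T_{a_kb_k}\,\Gamma_{b_1\ldots b_k},
\end{equation}
where the $l$th $T$ acts on the $l$th variable. Each $T$ is a fixed linear combination of values, so it commutes with divided differences in the other variables. Eq.~\ref{key} can therefore be applied one leg at a time.

A term with $b_l\ne a_l$ on exactly $d$ legs is then $O(\eps^{d+\nu(b)})$. Changing $d$ legs removes at most $d$ absent flavours, so $d+\nu(b)\ge\nu(a)$. Hence
\begin{equation}\label{count}
F_{a_1\ldots a_k}=O(\eps^{\nu(a)}),\qquad
F_{a_1\ldots a_k}=\Gamma_{a_1\ldots a_k}(D_{a_1},\ldots,D_{a_k})+O(\eps).
\end{equation}
The amplitudes $M$ are recovered from $F$ by applying the bounded matrix $Z^{-1}$ to each index.

\medskip
{\it Symmetrization:}

The masses are summed over in Eq.~\ref{F}. Bose symmetry therefore says, exactly, that permuting the entries of $\tau$ in $F$ is the same as applying the inverse permutation to its flavour indices.

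Let $\lambda$ be a Young diagram with $k$ boxes and $h$ rows, and let $\Pi_\lambda$ project the $\tau$ dependence on that symmetry type. This projector is a sum of permutations weighted by their characters. A permutation and its inverse have the same character, so $\Pi_\lambda$ may act on the indices of $F$ instead.

The index strings made from $m$ given flavours span $(\mathbb C^m)^{\otimes k}$. By Schur--Weyl duality this space contains no symmetry type with more than $m$ rows \cite{fh}. So $(\Pi_\lambda F)_{a_1\ldots a_k}$ vanishes unless the $a_l$ include at least $h$ flavours. If $A$ contains $r$ of the $n$ flavours, the surviving components have $\nu\ge h-r$. Applying Eq.~\ref{count} and then $Z^{-1}$,
\begin{equation}\label{young}
\Pi_\lambda M=O(\eps^{h-r})\qquad(h>r).
\end{equation}

An odd two--body wave has $h=2$, and both $M$ and $F=ZMZ^T$ are antisymmetric matrices. For $a=q,s$ this gives
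\begin{equation}\label{two}
\det Z\;M_{\eta\eta'}=F_{qs}.
\end{equation}
For $a=u,d,s$ it gives
\begin{align}
\det Z\;M_{\eta\eta'}&=z_\pi^uF_{ds}+z_\pi^dF_{su}+z_\pi^sF_{ud},\label{three}\\
F_{ds}/\det Z&=(Z^{-1})_{\pi u}M_{\eta\eta'}+(Z^{-1})_{\eta u}M_{\eta'\pi}+(Z^{-1})_{\eta'u}M_{\pi\eta}.\label{dual}
\end{align}
These three equations are exact, and $\det Z=\pm1+O(\eps)$ by Eq.~\ref{orth}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
Flavours in $A$ & $\eta\eta'$ & $\pi^0\eta,\ \pi^0\eta'$ & $F_{ds}$ & $\pi^0\eta\eta'$\\
\hline\hline
none & 2 & 2 & 2 & 3\\
$u$ & 1 & 1 & 2 & 2\\
$s$ & 1 & 1 & 1 & 2\\
$u,d$ & $\;\,1^\dagger$ & 0 & 1 & 1\\
$u,s$ & 0 & 0 & 1 & 1\\
$u,d,s$ & 0 & 0 & 0 & 0\\
\hline
\end{tabular}
\caption{An entry $p$ means that the amplitude is $O(\eps^p)$ relative to the OZI allowed order, uniformly in the quark masses. Two--body states are in odd waves, and $\pi^0\eta\eta'$ is totally antisymmetric. The number of quarks in $A$ is arbitrary. $\dagger$ This is the only entry that needs isospin symmetry.}
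\end{center}
\end{table}

Table 1 collects the {\it results} of Eqs.~\ref{count}--\ref{two} for the pseudoscalars. Item 1 below is exact, while the remaining conclusions assume (U1) and (U2).

\medskip
{\it Selection rules for currents with any number of quarks:}

\begin{enumerate}
\item Assume isospin symmetry, and let $A$ lack either strange or light quarks. At any $N_c$, the odd wave $\eta\eta'$ amplitude is given by Eq.~\ref{exact}, provided that the slopes $K_{aa}[m_\eta^2,m_{\eta'}^2]$ do not vanish. Every term contains an OZI forbidden factor, and none is divided by $m_{\eta'}^2-m_\eta^2$.

\item For the same currents this amplitude, the {\it leak} of the filter, is $O(1/N_c)$ uniformly in the quark masses. For a general current,
\[
M_{\eta\eta'}=\pm\Gamma_{qs}(D_q,D_s)+O(1/N_c),
\]
whatever the mixing angle. For four quarks a leading amplitude thus requires exactly one $s\bar s$ pair, as found in ref.~\cite{filter}. For six or more it requires at least one strange and one light pair. Without isospin symmetry, a non--strange current acquires only the extra term $z_\pi^sF_{ud}$ of Eq.~\ref{three}, proportional to the $s\bar s$ admixture of the $\pi^0$.

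\item A current with $r$ flavours produces a state of symmetry type $\lambda$, with $h>r$ rows, at relative order $N_c^{-(h-r)}$ or smaller. This holds for any number of mesons from a multiplet of any spin.

\item For a current containing only $u$ quarks, $M_{ij}=O(1/N_c)$ in odd waves, and one combination is smaller still:
\begin{equation}\label{second}
z_\pi^uM_{\eta\eta'}+z_\eta^uM_{\eta'\pi}+z_{\eta'}^uM_{\pi\eta}=O(1/N_c^2).
\end{equation}
This follows from Eqs.~\ref{dual} and \ref{orth}, since $F_{ds}=O(\eps^2)$. The same holds with $u$ replaced by $d$ or $s$.
\end{enumerate}

{\sf Examples:} The current $u\bar uu\bar u-d\bar dd\bar d$ is a sum of one--flavour currents, so its odd wave $\pi^0\eta$ amplitude is suppressed even without isospin symmetry. Contractions in which the two mesons share a quark line feed only $\Gamma_{aa}$, and so drop out of odd waves at leading order. These are the field theoretic forms of items 4 and 2 of ref.~\cite{filter}.

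The $a_0$ rule of that paper follows too. With isospin symmetry a neutral isovector current is odd under $u\leftrightarrow d$, so $F_{ud}=-F_{du}$. In an even wave $F$ is symmetric, which forces $F_{ud}=0$. The fall apart contractions of a current with one $u$ pair and one $d$ pair feed only $\Gamma_{ud}$ and $\Gamma_{du}$. By Eq.~\ref{count} they do not contribute at leading order.

Item 3 gives new filters. With isospin symmetry, a mixed symmetry $\eta\eta\eta'$ wave requires both light and strange quarks. A totally antisymmetric $\pi^0\eta\eta'$ wave requires all of $u$, $d$ and $s$.

\medskip
{\it The order of the leak is optimal:}

Let $P_a$ be the pseudoscalar density, and consider the non--strange $1^{-+}$ current
\begin{equation}
A_\mu=P_q\,\partial_\mu\Box P_q-(\partial_\mu P_q)\,\Box P_q .
\end{equation}
Its $c=2$ part factorizes. Up to normalization its only vertex is $\Gamma_{qq}(x,y)=y-x$. The $c=1$ part is smaller by a factor $\eps$, and by another from item 2. Hence
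\begin{equation}
M_{\eta\eta'}=z_\eta^qz_{\eta'}^q\,(m_{\eta'}^2-m_\eta^2)+O(\eps^2).
\end{equation}
In the chiral limit the $\eta$ is a massless octet and the $\eta'$ is a singlet. Then $M_{\eta\eta'}=\frac{\sqrt2}{3}m_{\eta'}^2+O(\eps^2)$, which is exactly of order $1/N_c$ by the Witten--Veneziano formula \cite{wv}. So item 2 cannot be improved.

The mixed current $P_q\partial_\mu P_s-P_s\partial_\mu P_q$ gives $M_{\eta\eta'}=\det Z+O(\eps)$, so the filter does let one $s\bar s$ pair through. The non--strange scalar current $P_qP_q$ gives $M_{\eta\eta'}=\sin2\phi+O(\eps)$, which is of order one. Since (U1) and (U2) are the same for even and odd waves, the hypothesis alone does not block non--strange currents. The antisymmetry is essential.

\medskip
{\it Decay of a hybrid nonet:}

Eq.~\ref{key} concerns a single leg, so the legs may belong to different multiplets. Take the neutral $1^{-+}$ hybrids $\pi_1,\eta_1,\eta_1'$ as a third leg in place of $A$, and assume (U1) for them too. A three--point function with $m$ distinct flavours needs $m$ loops, so (U2) now has $\nu=m-1$, in units of $N_c^{-1/2}$. The proof of Eq.~\ref{count} is unchanged.

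Since $F_{a;bc}$ is antisymmetric in $b$ and $c$, every coupling to two neutral pseudoscalars is $O(N_c^{-3/2})$. This is the order found in ref.~\cite{large}, now valid at any mixing angle. In addition, $F_{u;ds}=O(N_c^{-5/2})$.

Assume isospin symmetry. By Eq.~\ref{orth} each $Z$ is a rotation up to $O(\eps)$, which does not affect $F_{u;ds}$ at this accuracy. Write
\[
\eta=\cos\phi\;q\bar q-\sin\phi\;s\bar s,\qquad \eta'=\sin\phi\;q\bar q+\cos\phi\;s\bar s,
\]
and likewise for $\eta_1,\eta_1'$ with an angle $\theta$. For $(\pi_1,\eta_1,\eta_1')$ one has $z^u=(1,\cos\theta,\sin\theta)/\sqrt2$. For $(ij)=(\pi\eta),(\pi\eta'),(\eta\eta')$ one has $z_i^dz_j^s-z_j^dz_i^s=(\sin\phi,-\cos\phi,1)/\sqrt2$. Inserting these in $F_{u;ds}$ gives
\begin{equation}\label{hyb}
\begin{split}
&\cos\theta\,M(\eta_1\to\eta\eta')+\sin\theta\,M(\eta_1'\to\eta\eta')\\
&\qquad=\cos\phi\,M(\pi_1\to\pi\eta')-\sin\phi\,M(\pi_1\to\pi\eta)+O(N_c^{-5/2}).
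\end{split}
\end{equation}
Here $M$ is the coefficient of $e\cdot(p_1-p_2)$, with $e$ the polarization of the hybrid. Models that attribute these decays to one $SU(3)$ symmetric anomaly coupling \cite{anom} satisfy Eq.~\ref{hyb}, and also fix the ratio of $\pi\eta$ to $\pi\eta'$. We find that Eq.~\ref{hyb} needs no such model, and holds to all orders in $m_s$.

\medskip
We close with the limits of these results and their bearing on experiment.

The counting (U1)--(U2) is an assumption about QCD and has not been proved here. The order at which four--quark poles appear in the $1/N_c$ expansion is also disputed \cite{tetra}. Applying items 2--4 to such a resonance requires (U2) for its residues, relative to that order. Item 1 and the statements about currents do not depend on this question.

The mesons must belong to one multiplet. Ref.~\cite{large} also claims suppression for different radial excitations, such as $\pi(1300)\pi$. We do not obtain this, because the slope in $R_a$ vanishes if $K_{aa}$ is zero at both masses. The equal time identity used in ref.~\cite{large} cannot by itself supply it. In a one--flavour model with interaction $gH^\mu(\chi\partial_\mu\chi'-\chi'\partial_\mu\chi)$ and current $P=\chi+\chi'$, the equal time odd wave of $\langle PPH^\mu\rangle$ vanishes by Bose symmetry for every value of $g$.

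The size of the leak at $N_c=3$ is not predicted. With $\phi\approx39^\circ$, the mixing term is $|K_{qs}|\approx\sin\phi\cos\phi\,(m_{\eta'}^2-m_\eta^2)\approx0.3\ \mbox{GeV}^2$. In an even wave it is divided by the splitting of $0.6\ \mbox{GeV}^2$. In an odd wave it is divided by the scale over which $\Gamma_{qq}$ varies, which must come from data or the lattice.

BESIII has reported an isoscalar $1^{-+}$ state $\eta_1(1855)$ in $\eta\eta'$ \cite{bes1}, and has observed $\pi_1(1600)\to\pi\eta'$ \cite{bes2}. The $\eta\eta'$ mode alone does not establish four quarks, since a hybrid can reach it through the anomaly \cite{anom,chen}. For hybrids, Eq.~\ref{hyb} calibrates this leak with isovector data. If $\theta$ is real, then at leading order
\[
|M(\eta_1\to\eta\eta')|^2+|M(\eta_1'\to\eta\eta')|^2\ \ge\
|\cos\phi\,M(\pi_1\to\pi\eta')-\sin\phi\,M(\pi_1\to\pi\eta)|^2 .
\]
An $\eta\eta'$ coupling comparable to that of $\pi_1\to\pi\eta'$ is therefore expected of at least one isoscalar hybrid. A coupling of fully OZI allowed strength would point to a component with both light and strange quarks.

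\end{document}
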